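\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\fa}{\mathbf a}
\newcommand{\fb}{\mathbf b}
\newcommand{\fc}{\mathbf c}

\numberwithin{equation}{section}

\title[Period and index in positive characteristic]
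{The Period-Index Problem for Elliptic Curves over Finitely Generated
Fields of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period $P$ and the index $I$ of a genus one curve satisfy $P\mid I\mid P^2$.
Clark and Sharif asked whether every such pair occurs infinitely often among the
homogeneous spaces of every elliptic curve over an infinite, finitely generated
field. We prove that it does in every positive characteristic $p$, for all $P>1$,
including those divisible by $p$. The main step produces zeros of O'Neil's
period-index obstruction without class field theory. Over any Hilbertian field of
characteristic $p$, the same construction solves all finite split embedding
problems whose kernel is nilpotent of class two and of order prime to $2p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a field $K$. A homogeneous space $C$ of $E$ has
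a class $[C]$ in the Weil--Ch\^atelet group $H^1(K,E)$. Its period $P(C)$ is the
order of this class, and its index $I(C)$ is the least positive degree of a
divisor on $C$. One always has
\[
 P(C)\mid I(C)\mid P(C)^2,
\]
and the period-index problem, which goes back to Lang and Tate \cite{LangTate},
asks which of the pairs allowed by this relation occur for a given $E/K$.

Over $p$-adic fields the two invariants agree \cite{Lichtenbaum}, while Cassels
\cite{Cassels} found curves over $\mathbb Q$ for which they differ. Later progress
rests on the obstruction map
\[
 \Ob_n:H^1(K,E[n])\longrightarrow\Br(K)
\]
of O'Neil \cite{ONeil}. If $\xi$ lifts a class $[C]$ of period $n$, then $I(C)/n$
divides the order of $\Ob_n(\xi)$. Shang and Niu \cite{ShangNiu} have shown that
this divisibility can be strict for all lifts at once. After work of Clark
\cite{Clark1,Clark2} and of Clark and Sharif \cite{ClarkSharif}, Sharif
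\cite{Sharif} proved that every pair $P\mid I\mid P^2$ occurs for every elliptic
curve over a global field whose characteristic does not divide $P$.

Clark and Sharif \cite[Section 4]{ClarkSharif} asked whether each pair occurs
infinitely often for every elliptic curve over every infinite, finitely generated
field, the characteristic being allowed to divide $P$. Clark and Lacy
\cite{ClarkLacy} proved that over each such field there is \emph{some} elliptic
curve which realizes all the pairs with $I=P$. We answer the question in positive
characteristic.

\begin{theorem}\label{main}
Let $K$ be an infinite, finitely generated field of characteristic $p>0$, and let
$E/K$ be any elliptic curve. Let $P>1$ and $I$ be positive integers with
$P\mid I\mid P^2$. Then there are infinitely many classes $[C]\in H^1(K,E)$ with
\[
 P(C)=P,\qquad I(C)=I.
\]
They can be chosen to have a lift $\xi\in H^1(K,E[P])$ for which $\Ob_P(\xi)$ has
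order exactly $I/P$.
\end{theorem}

When $p\mid P$, this goes beyond \cite{Sharif} already for $K=\F_p(t)$. We do not
settle the question for finitely generated fields of characteristic zero, since
our constructions use additive polynomials and the Frobenius map.

Clark and Lacy also suggest that Sharif's theorem should extend to Hilbertian
fields satisfying the weak Mordell--Weil theorem. Such a field may have trivial
Brauer group, as $\overline{\F}_p(t)$ does, and then $I=P$ is forced. For these
pairs we prove the following.

\begin{theorem}\label{hilb}
Let $K$ be a Hilbertian field of characteristic $p>0$, let $E/K$ be an elliptic
curve, and let $n>1$ be prime to $p$. Assume that $E(K)/nE(K)$ is finite. Then
$H^1(K,E)$ contains a free $\Z/n\Z$-module of infinite rank, each of whose
elements has index equal to its period.
\end{theorem}

The vanishing of $\Ob_n$ amounts to a lifting problem for the theta group, which
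is nilpotent of class two. Our solution applies to other such groups.

\begin{theorem}\label{embed}
Let $K$ be a Hilbertian field of characteristic $p>0$ and let $L_0/K$ be a finite
Galois extension with group $\Gamma_0$. Let $\Gamma_0$ act on a finite group $N$
of order prime to $2p$ which is nilpotent of class at most two. Then
$G_K\to\Gamma_0$ lifts to a continuous surjection $G_K\to N\rtimes\Gamma_0$.
\end{theorem}

Here $G_K$ is the absolute Galois group. Theorem \ref{embed} is a case of a
conjecture of D\`ebes and Deschamps \cite{DD}. For abelian $N$ it is classical
\cite[Section 16.4]{FJ}.

The main difficulty in Theorem \ref{main} is to bound the index from above, which
requires nontrivial zeros of the quadratic map $\Ob_n$. Over global fields these
are found with reciprocity laws \cite{Clark2,Sharif}, or with local-global
principles for homogeneous spaces \cite{AAS}. We use an identity between symbols
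instead. Suppose that $p\nmid n$, and let $L/K$ be a large Galois extension. An
element $x\in L^\times$ gives a class in $H^1(K,E[n])$ by Kummer theory and
corestriction. The cup square of this class vanishes if all the symbols
$(x,\sigma x)_n$ with $\sigma\in\Gal(L/K)$ do. We show that they all vanish when
\[
 x^p-x\in K^\times\cdot L^{\times n(p-1)},
\]
and we solve this condition with a free parameter by means of additive
polynomials. The first step is a concrete form of the isotropy of Kummer images
(compare \cite{PoonenRains}), for twists of a quotient of a Fermat curve. The
second is in the spirit of the twists of large rank of Tate and Shafarevich
\cite{TateShaf} and of Shioda's unirational Fermat surfaces \cite{Shioda}.

If $n$ is a power of $p$ and $E$ is ordinary, the zeros come from the kernel of
Frobenius. If $E$ is supersingular, that kernel has too small an exponent, and we
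use instead the Brauer group of the affine line over a perfect field. In all cases
the zeros move in a family with a rational base. We then bound the period and the
index from below by weak approximation at finitely many dense embeddings of $K$
into local fields.

\subsection{Organization of the paper}
Section 2 collects what we need about the obstruction map and introduces good
pairs of families. Sections 3 and 4 construct good pairs, first away from $p$ and
then at $p$. Theorem \ref{main} is proved in Section 5, and Theorems \ref{hilb}
and \ref{embed} in Section 6.

\section{The period-index obstruction in arbitrary characteristic}

From now on $K$ has characteristic $p>0$. Cohomology is flat (fppf) cohomology,
which for smooth group schemes over a field is Galois cohomology. For every
$n\ge1$ there is a Kummer sequence
\[
 0\longrightarrow E(K)/nE(K)\xrightarrow{\ \delta\ }H^1(K,E[n])
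 \longrightarrow H^1(K,E)[n]\longrightarrow0 .
\]

\subsection{Theta groups and the index}
Let $O$ be the origin of $E$. The theta group of $\mathcal O(nO)$ is a central
extension
\[
 1\longrightarrow\Gm\longrightarrow\mathscr G_n\longrightarrow E[n]
 \longrightarrow1
\]
whose commutator pairing is the Weil pairing. For a $K$-scheme $X$, let
\[
 \Ob_n:H^1(X,E[n])\longrightarrow H^2(X,\Gm)=\Br(X)
\]
be the coboundary map. The cup product and the Weil pairing give a bilinear
pairing $\langle\ ,\ \rangle$ on $H^1(X,E[n])$ with values in $\Br(X)[n]$. We
choose its sign so that the first formula below holds.

\begin{proposition}\label{quad}
For a field $F\supset K$, classes $\xi,\eta\in H^1(F,E[n])$ and $k\in\Z$, we have
\[
 \Ob_n(\xi+\eta)=\Ob_n(\xi)+\Ob_n(\eta)+\langle\xi,\eta\rangle,\qquad
 \Ob_n(k\xi)=k^2\Ob_n(\xi),\qquad n\Ob_n(\xi)=0 .
\]
In particular, $\langle\xi,\xi\rangle=2\Ob_n(\xi)$.
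\end{proposition}

\begin{proof}
The first two formulas go back to Zarhin \cite{Zarhin} and O'Neil \cite{ONeil}.
For flat cohomology, see \cite[Section 4]{PoonenRains}. The third holds because the
determinant of the action of $\mathscr G_n$ on $H^0(E,\mathcal O(nO))$ is a
character whose restriction to $\Gm$ is the $n$-th power map.
\end{proof}

The next proposition is standard when $p\nmid n$ \cite{ONeil,Clark1}; for the flat
setting compare \cite{Clark4}. We include the argument.

\begin{proposition}\label{index}
Let $\xi\in H^1(K,E[n])$ be a lift of $[C]$, and let $k\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k\Ob_n(\xi)=0$, then $I(C)\mid nk$.
\item If $I(C)\mid nk$, then $k\Ob_n(\xi)=\langle\delta(R),\xi\rangle$ for some
$R\in E(K)$.
\item Suppose that $n$ is a power of $p$, and let $G\subset E[n]$ be the kernel of
the Frobenius isogeny $E\to E^{(n)}$. If $\xi$ comes from $H^1(K,G)$, then
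$\Ob_n(\xi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is an exact sequence
\[
 0\longrightarrow\Pic(C)\longrightarrow\Pic_{C/K}(K)\xrightarrow{\ \partial\ }\Br(K).
\]
The group $E$ acts transitively on $\Pic^n_{E/K}$ with stabilizer $E[n]$. Hence
$H^1(K,E[n])$ classifies the twists of $(E,[nO])$, and these are all the pairs
consisting of a homogeneous space and a $K$-point of its Picard scheme of degree
$n$. Let $(C,D)$ be the pair attached to $\xi$. A line bundle in the class $D$ is
the same thing as a lift of the $E[n]$-torsor $\xi$ to a $\mathscr G_n$-torsor, and
this remains true after any base change. The two gerbes therefore agree, so that
$\partial(D)=\Ob_n(\xi)$ for a suitable normalization of the sign of $\partial$.
Since $\partial=0$ on a curve with a rational point, $\Ob_n\circ\,\delta=0$.

In case (i), $kD$ is the class of a divisor of degree $nk$.

In case (ii), choose a line bundle $\mathcal L$ on $C$ of degree $nk$. Then
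$D'=(k+1)D-[\mathcal L]$ has degree $n$, so $(C,D')$ corresponds to a lift
$\xi+\delta(R)$ of $[C]$. Thus
\[
 (k+1)\Ob_n(\xi)=\partial(D')=\Ob_n(\xi+\delta(R))
 =\Ob_n(\xi)+\langle\delta(R),\xi\rangle .
\]

In case (iii), the closed subscheme $G\subset E$ is the divisor $nO$. It is stable
under translation by $G$, so it descends to a divisor on $C$ in the class $D$.
\end{proof}

We also need Mumford's homomorphisms between theta groups
\cite[Section 2]{Mumford}.

\begin{lemma}\label{level}
Let $d,n\geq1$, and let $j:E[n]\to E[dn]$ be the inclusion.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Ob_{dn}(j_*\xi)=d\Ob_n(\xi)$ for $\xi\in H^1(K,E[n])$.
\item If $p\nmid dn$, then $\Ob_n([d]_*\xi)=d\Ob_{dn}(\xi)$ for
$\xi\in H^1(K,E[dn])$, where $[d]:E[dn]\to E[n]$ is multiplication by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to lift $j$ and $[d]$ to homomorphisms of theta groups which induce the
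$d$-th power map on $\Gm$. For $j$, take $\varphi\mapsto\varphi^{\otimes d}$.

For $[d]$, put $\mathcal M=\mathcal O(nO)$. This bundle is symmetric, so
$[d]^*\mathcal M\simeq\mathcal M^{\otimes d^2}$. If $\varphi\in\mathscr G_{dn}$ lies
over $Q\in E[dn]$, then $\varphi^{\otimes d}$ belongs to the theta group of
$[d]^*\mathcal M$. It commutes with the descent datum along $[d]$, because the Weil
pairing of level $d^2n$ is trivial on $E[dn]\times E[d]$. Hence it descends to an
element of $\mathscr G_n$ lying over $dQ$.
\end{proof}

\subsection{Places and families}
A \emph{place} of $K$ will mean a normalized discrete valuation $v$ with finite
residue field. The completion $K_v$ is then a local field. Finitely generated
fields have many places, whatever their transcendence degree.

\begin{lemma}\label{places}
Let $K$ be infinite and finitely generated, let $L/K$ be a finite separable
extension, and let $q\in L^\times$. For infinitely many places $v$ there is a
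$K$-embedding $L\subset K_v$ under which $q$ is a unit.
\end{lemma}

\begin{proof}
We may assume that $L/K$ is Galois. Choose a finite \'etale Galois cover $Y\to X$
of smooth affine $\F_p$-varieties with function fields $L/K$, such that $q$ is
invertible on $Y$. Let $d=\dim X\geq1$. By the Chebotarev density theorem
\cite{SerreZL}, infinitely many closed points $z\in X$ split completely in $Y$.

Fix such a point $z$, with residue field $\kappa$. A regular system of parameters
$T_1,\dots,T_d$ at $z$ is a transcendence basis of $K$, and
$\widehat{\mathcal O}_{X,z}=\kappa[[T_1,\dots,T_d]]$. Choose
$f_1=\pi,f_2,\dots,f_d\in\pi\kappa[[\pi]]$ algebraically independent over $\kappa$.
The substitution $T_i\mapsto f_i$ gives a local homomorphism
$\mathcal O_{X,z}\to\kappa[[\pi]]$. It is injective, since its image has
transcendence degree $d$. The image contains $\pi$ and maps onto $\kappa$, so it is
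dense. We obtain a place $v$ with center $z$ and $K_v=\kappa((\pi))$. By Hensel's
lemma, the map $\operatorname{Spec}\kappa[[\pi]]\to X$ lifts to $Y$, and this gives
the required embedding. Distinct points $z$ give distinct places.
\end{proof}

Let $H$ be a finite commutative group scheme over $K$. A \emph{family in $H$ over
$K$} consists of an open subset $W$ of an affine space over $K$, a base point
$o\in W(K)$, and a class $\fc\in H^1(W,H)$ with $\fc(o)=0$. Its \emph{values} over a
field $F\supset K$ are the classes $\fc(w)\in H^1(F,H)$ for $w\in W(F)$.

\begin{lemma}\label{weil}
Let $L/K$ be finite and separable, and let $\fc_0$ be a family in $H_L$ over $L$.
There is a family $\fc$ in $H$ over $K$ such that, for every field $F\supset L$,
each value of $\fc_0$ over $F$ is a value of $\fc$ over $F$.
\end{lemma}

\begin{proof}
Let $W_0$ be the base of $\fc_0$. Its Weil restriction $W=R_{L/K}W_0$ is open in an
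affine space and has the point $o\in W_0(L)=W(K)$. Pull $\fc_0$ back along the
canonical map $W_L\to W_0$, and let $\fc$ be the corestriction of this class along
the finite \'etale cover $W_L\to W$. Write $F\otimes_KL=F\times F'$. For
$w_0\in W_0(F)$, the value of $\fc$ at $(w_0,o)\in W_0(F\times F')=W(F)$ is
$\fc_0(w_0)$.
\end{proof}

\begin{definition}\label{good}
A \emph{good pair of level $n$} is a pair $(\fa,\fb)$ of families in $E[n]$ over
$K$ with the following properties.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The map $\Ob_n$ vanishes on all values of $\fa$ over $K$.
\item For infinitely many places $v$, there are values $a_v$ of $\fa$ and $b_v$ of
$\fb$ over $K_v$ such that $\langle a_v,b_v\rangle\in\Br(K_v)$ has order $n$.
\end{enumerate}
\end{definition}

\section{Construction of special classes of order prime to $p$}

In this section $K$ is any infinite field of characteristic $p$, and $n$ is prime
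to $p$. Put
\[
 \nu=n(p-1),
\]
which is also prime to $p$.

\subsection{An identity between symbols}
Let $F$ be a field of characteristic $p$ which contains $\mu_\nu$ and a $\nu$-th
root of $-1$. A choice of primitive $\nu$-th root of unity defines symbols
$(u,w)_\nu$ and $(u,w)_n=(p-1)(u,w)_\nu$ in $\Br(F)$. The equality $(u,w)_n=0$ says
that the Kummer classes of $u$ and $w$ have cup product zero in
$H^2(F,\mu_n^{\otimes2})$.

\begin{lemma}\label{symbol}
Let $x,y\in F\setminus\F_p$. If $(x^p-x)/(y^p-y)\in F^{\times\nu}$, then
$(x,y)_n=0$.
\end{lemma}

\begin{proof}
Write $(\ ,\ )$ for $(\ ,\ )_\nu$. As $-1$ is a $\nu$-th power, signs inside symbols
may be ignored, and $(u,u)=0$. The Steinberg relation $(u/w,1-u/w)=0$ gives
\begin{equation}\label{stein}
 (u,w)=(u/w,\,u-w)\qquad(u,w\in F^\times,\ u\neq w).
\end{equation}
Put $X=x^{p-1}$ and $Y=y^{p-1}$. The hypothesis reads
\begin{equation}\label{hyp}
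 x(X-1)\equiv y(Y-1)\pmod{F^{\times\nu}} .
\end{equation}
If $X=Y$, then $(p-1)(x,y)=(x,Y)=(x,X)=0$. Assume $X\neq Y$. By \eqref{stein} and
\eqref{hyp},
\begin{align*}
 (p-1)^2(x,y)=(X,Y)&=(p-1)(x/y,\,X-Y)\\
 &=-(p-1)\Bigl(\frac{X-1}{Y-1},\,X-Y\Bigr)=-(p-1)(X-1,Y-1).
\end{align*}
Using \eqref{hyp} twice more, we find
\[
 (X-1,Y-1)=(y/x,\,Y-1)=(y,Y-1)-(x,X-1)+(x,y).
\]
The first two terms on the right are killed by $p-1$, because
$(Y,Y-1)=(X,X-1)=0$. Hence $(p-1)^2(x,y)=-(p-1)(x,y)$, that is, $p(p-1)(x,y)=0$.
Since $p\nmid\nu$, we conclude that $(p-1)(x,y)=0$.
\end{proof}

\subsection{Additive polynomials}
Let $L/K$ be a finite Galois extension with group $\Gamma$. For $f\in L[t]$ and
$\sigma\in\Gamma$, let $f^\sigma$ be obtained by applying $\sigma$ to the
coefficients of $f$.

\begin{proposition}\label{additive}
There are $c\in L^{\times\nu}$ and additive polynomials $A\in L[t]$ and
$S\in K[t]$, both with nonzero linear term, such that
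\begin{equation}\label{AS}
 A^p-A=cS .
\end{equation}
They can be chosen so that some $\theta\in K^{\mathrm{sep}}$ satisfies
\begin{equation}\label{theta}
 A(\theta)=-1,\qquad A^\sigma(\theta)=0\quad\text{for all }\sigma\neq1 .
\end{equation}
\end{proposition}

\begin{proof}
The product of the polynomials $\sum_\sigma k_\sigma X_\sigma^\nu$, taken over all
nonzero $(k_\sigma)\in\F_p^\Gamma$, is a nonzero polynomial. Since $K$ is infinite,
the elements of $\Gamma$ are algebraically independent as functions on $L$. So there
is $\gamma\in L$ such that the conjugates $\sigma(c_0)$ of $c_0=\gamma^\nu$ are
linearly independent over $\F_p$. Put $m=[L:K]$ and $c=c_0^{p^m}$. The elements
$\sigma(c)$ are again linearly independent over $\F_p$.

Any $m+1$ elements of $L$ are linearly dependent over $K$. Choose
$b_0,\dots,b_m\in K$, not all zero, with $\sum_jb_jc_0^{p^{m-j}}=0$, and define
\[
 w_j=b_jc_0^{p^{m-j}}t,\qquad
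 A=\sum_{j=0}^m\sum_{i=0}^{j-1}w_j^{p^i},\qquad
 S=\sum_{j=0}^m(b_jt)^{p^j}.
\]
Then $S\neq0$ and $\sum_jw_j=0$, so
\[
 A^p-A=\sum_j\bigl(w_j^{p^j}-w_j\bigr)=cS .
\]
By \eqref{AS}, the linear term of $A$ vanishes exactly when that of $S$ does. In
that case both are additive polynomials in $t^p$, and we replace $t^p$ by $t$. After
finitely many such steps both linear terms are nonzero.

The zeros of $S$ now form an $\F_p$-subspace $V\subset K^{\mathrm{sep}}$ with
$\deg S=p\deg A$ elements. By \eqref{AS}, each $A^\sigma$ restricts to a linear form
$V\to\F_p$. Suppose that $B=\sum_\sigma k_\sigma A^\sigma$ vanishes on $V$, where
$k_\sigma\in\F_p$. As $\deg B<|V|$, we get $B=0$, and therefore
\[
 0=B^p-B=\Bigl(\sum_\sigma k_\sigma\sigma(c)\Bigr)S .
\]
Thus all $k_\sigma$ are zero. The forms $A^\sigma|_V$ are linearly independent, and
\eqref{theta} has a solution $\theta\in V$.
\end{proof}

\subsection{Classes with cup square zero}\label{construction}
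Let $M$ be a finite $G_K$-module killed by $n$, and let $e\in M$. Let $L/K$ be any
finite Galois extension which contains $\mu_\nu$ and a $\nu$-th root of $-1$, and
such that $G_L$ acts trivially on $M$. Choose a homomorphism $\iota:\mu_n\to M$ over
$L$ whose image is generated by $e$. With $A$, $S$, $c$ and $\theta$ as in
Proposition \ref{additive}, put
\[
 x=1+A\in L[t],\qquad
 W=\A^1_K\setminus\Bigl\{\prod_\sigma x^\sigma=0\Bigr\}.
\]
The unit $x$ has a Kummer class $(x)\in H^1(W_L,\mu_n)$. We define
\[
 \fc=\cores_{W_L/W}\bigl(\iota_*(x)\bigr)\in H^1(W,M).
\]
Since $x(0)=1$, this is a family in $M$ with base point $0$. Its restriction to
$W_L$ is
\begin{equation}\label{res}
 \fc|_{W_L}=\sum_{\sigma\in\Gamma}\iota^\sigma_*(x^\sigma),
\end{equation}
where the conjugate homomorphism $\iota^\sigma$ has image generated by $\sigma e$.

\begin{theorem}\label{square}
For every $t\in W(K)$, we have $\fc(t)\cup\fc(t)=0$ in $H^2(K,M\otimes M)$.
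\end{theorem}

\begin{proof}
Put $z=x(t)\in L^\times$, so that $x^\sigma(t)=\sigma z$. By the projection formula
and \eqref{res},
\[
 \fc(t)\cup\fc(t)
 =\cores_{L/K}\sum_{\sigma}(\iota\otimes\iota^\sigma)_*\bigl((z)\cup(\sigma z)\bigr).
\]
It is enough to show that $(z,\sigma z)_n=0$ for each $\sigma$. We have
$z^p-z=cS(t)$ with $S(t)\in K$. If $S(t)=0$, then $z\in\F_p^\times$, which is an
$n$-th power in $L$ because $\mu_\nu\subset L$. Otherwise
\[
 \frac{z^p-z}{(\sigma z)^p-\sigma z}=\frac{c}{\sigma c}\in L^{\times\nu},
\]
and Lemma \ref{symbol} applies.
\end{proof}

\begin{proposition}\label{tame}
Let $K$ be infinite and finitely generated, and let $P>1$ be prime to $p$. Then
there is a good pair of level $P$.
\end{proposition}

\begin{proof}
Put $n=P$ if $P$ is odd, and $n=2P$ if $P$ is even. Then $p\nmid n$. Apply the
construction above to $M=E[n]$ and a point $e$ of order $n$, and let
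\[
 \fa=[n/P]_*\,\fc\in H^1(W,E[P]).
\]
For $t\in W(K)$, Theorem \ref{square} gives
$2\Ob_n(\fc(t))=\langle\fc(t),\fc(t)\rangle=0$. If $P$ is odd, it follows that
$\Ob_P(\fa(t))=0$, since this class is also killed by $P$. If $P$ is even, the same
conclusion follows from Lemma \ref{level}(ii). This proves (A).

The homomorphism $[n/P]\circ\iota$ is the composite of the power map
$\mu_n\to\mu_P$ with an embedding $\iota_1:\mu_P\to E[P]$ over $L$. Choose a second
embedding $\iota_2$ with $E[P]=\iota_1(\mu_P)\oplus\iota_2(\mu_P)$. Let $y$ be the
coordinate on $\Gm$. The class $\iota_{2*}(y)$ is a family over $L$ with base point
$1$. Let $\fb$ be the family over $K$ attached to it by Lemma \ref{weil}.

By Lemma \ref{places}, there are infinitely many places $v$ with
$L(\theta)\subset K_v$. Fix one, with uniformizer $\pi$, and take $t=\theta+\pi^k$.
By \eqref{theta},
\[
 x(t)=A(\pi^k),\qquad x^\sigma(t)=1+A^\sigma(\pi^k)\quad(\sigma\neq1).
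\]
For large $k$, each $x^\sigma(t)$ with $\sigma\ne1$ is a principal unit, hence an
$n$-th power, and $v(x(t))=k+v(A'(0))$. Choose $k$ so that this valuation is prime
to $P$. By \eqref{res}, the value $a_v=\fa(t)$ equals $\iota_{1*}(x(t))$. Let $u$ be
a unit of $K_v$ whose residue generates the multiplicative group of the residue
field. Then $b_v=\iota_{2*}(u)$ is a value of $\fb$. The Weil pairing is perfect
between the images of $\iota_1$ and $\iota_2$, so $\langle a_v,b_v\rangle$ has the
same order as the tame symbol $(x(t),u)_P$. That order is $P$, which proves (B).
\end{proof}

\section{Construction of special classes of $p$-power order}

In this section $K$ is infinite and finitely generated, $P=p^r$ with $r\geq1$, and
$H=E[P]$.

\subsection{Ordinary curves}

\begin{proposition}\label{ordinary}
If $E$ is ordinary, there is a good pair of level $P$.
\end{proposition}

\begin{proof}
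Let $G\subset H$ be the kernel of the Frobenius isogeny $E\to E^{(P)}$. Over a finite
separable extension $L/K$, we may identify $G$ with $\mu_P$ and $H/G$ with $\Z/P\Z$.
We get an exact sequence
\begin{equation}\label{ext}
 0\longrightarrow\mu_P\xrightarrow{\ i\ }H_L\longrightarrow\Z/P\Z\longrightarrow0
\end{equation}
of sheaves of $\Z/P\Z$-modules. The fiber over $1$ is a $\mu_P$-torsor, with class
$(q)$ for some $q\in L^\times$. Up to sign, the coboundary maps of \eqref{ext} are
given by cup product with $(q)$. The Weil pairing is trivial on $\mu_P\times\mu_P$,
so it induces a perfect pairing between $\mu_P$ and $\Z/P\Z$.

The Kummer class of the coordinate on $\Gm$ is a family in $G_L$. Apply Lemma
\ref{weil} to the group scheme $G$, and let $\fa$ be the image in $H$ of the
resulting family. Property (A) holds by Proposition \ref{index}(iii).

To define $\fb$, let $\chi_0\in H^1(\A^1_{\F_p},\Z/P\Z)$ be the class of the
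Artin--Schreier--Witt cover
\[
 \operatorname{Frob}(z)-z=(u,0,\dots,0),
\]
where $z$ is a Witt vector of length $r$ and $u$ is the coordinate on $\A^1$. We claim
that
\begin{equation}\label{witt}
 \chi_0\cup(u)=0\quad\text{in }\Br(\F_p(u)).
\end{equation}
At a closed point of $\mathbb P^1$ other than $0$ and $\infty$, the character is
unramified and $u$ is a unit. At $0$, the character is locally trivial. So all local
invariants away from $\infty$ vanish, and \eqref{witt} follows from the reciprocity
law and the Hasse principle for the Brauer group.

Let $\chi\in H^1(\A^1_L,\Z/P\Z)$ be the pullback of $\chi_0$ under $u=qy^P$, where
$y$ is the coordinate on $\A^1_L$. By \eqref{witt},
\[
 \chi\cup(q)=\chi\cup(qy^P)=0\quad\text{in }\Br(L(y)).
\]
The map $H^2(\A^1_L,\mu_P)\to\Br(L(y))$ is injective, because $\A^1_L$ is regular and
has trivial Picard group. Hence $\chi$ lifts to a class $\fb_0\in H^1(\A^1_L,H)$.
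Since $\chi(0)=0$, we may subtract the constant class $\fb_0(0)$ and assume that
$\fb_0(0)=0$. Let $\fb$ be the family over $K$ attached to $\fb_0$ by Lemma
\ref{weil}.

Let $v$ be one of the infinitely many places for which $L\subset K_v$ and $q$ is a
unit. The residue field $\kappa$ is finite, so there is a unit $y\in K_v$ such that
the residue of $qy^P$ has nonzero trace to $\F_p$. The character $\chi(y)$ is
unramified. Its reduction modulo $p$ belongs to the equation $z^p-z=qy^P$, and so it
is nontrivial. Hence $\chi(y)$ has order $P$. Take $a_v=i_*(\pi)$ for a uniformizer
$\pi$, and $b_v=\fb_0(y)$. Then $\langle a_v,b_v\rangle$ has the same order as
$\chi(y)\cup(\pi)$, namely $P$.
\end{proof}

\subsection{Supersingular curves}
For supersingular $E$, the kernel of $E\to E^{(P)}$ is killed by
$p^{\lceil r/2\rceil}$. It gives no classes of order $P$ when $r\geq2$, so another
source of zeros of $\Ob_P$ is needed.

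\begin{lemma}\label{ssdata}
Let $E$ be supersingular. The following objects exist over $K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A surjection $\rho:H\to\alpha_p$ which factors through $[P/p]:H\to E[p]$.
\item A class $\fa\in H^1(\A^1,H)$ with $\fa(0)=0$ and $\Ob_P(\fa)=0$, such that
$\rho_*\fa$ is the class of the $\alpha_p$-torsor $z^p=t$, where $t$ is the
coordinate on $\A^1$.
\item An embedding of $H$ into a finite product $U$ of groups of truncated Witt
vectors, such that $U/H$ is isomorphic as a variety to an affine space.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct these objects over the perfect closure $k$ of $K$. The group
scheme $H_k$ and its Cartier dual are connected. Hence every subquotient of $H_k$ is
a successive extension of copies of $\alpha_p$. This gives (i).

The sequence $0\to\alpha_p\to\mathbb G_a\to\mathbb G_a\to0$ shows that
$H^2(\A^1_k,\alpha_p)=0$, and so $H^2(\A^1_k,\ker\rho)=0$. Therefore the torsor
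$z^p=t$ lifts to a class $\fa\in H^1(\A^1_k,H)$. After subtracting a constant class we
have $\fa(0)=0$. Since $k$ is perfect, $\Br(\A^1_k)=\Br(k)$ by
\cite[Theorem 7.5]{AG}. Thus $\Ob_P(\fa)$ is constant, and evaluation at $0$ shows
that it is zero. This gives (ii).

The commutative unipotent group scheme $H_k$ embeds into a product $U$ of groups of
truncated Witt vectors \cite[Chapter V, Section 1]{DG}. The quotient $U/H_k$ is
smooth, connected and unipotent over a perfect field, so it is an affine space. This
gives (iii).

All these objects, and the stated relations among them, are defined over $K^{1/Q}$
for some $Q=p^{2s}$. The field isomorphism $K^{1/Q}\to K$, $z\mapsto z^Q$, carries
$E\times_KK^{1/Q}$ to the Frobenius twist $E^{(Q)}$. So the lemma holds for $E^{(Q)}$
over $K$. Finally, $[p^s]$ is purely inseparable of degree $Q$, and hence has the same
kernel as the Frobenius isogeny $E\to E^{(Q)}$. It follows that $E^{(Q)}\simeq E$
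over $K$.
\end{proof}

\begin{proposition}\label{supersingular}
If $E$ is supersingular, there is a good pair of level $P$.
\end{proposition}

\begin{proof}
Take $\fa$ from Lemma \ref{ssdata}, so that (A) holds. Let $\fb$ be the class of the
$H$-torsor $U\to U/H$, with the identity as base point. For every field $F\supset K$
we have $H^1(F,U)=0$, so every element of $H^1(F,H)$ is a value of $\fb$.

There are infinitely many places by Lemma \ref{places}. Let $v$ be any one of them,
with uniformizer $\pi$, and put $a_v=\fa(\pi)$. Then $\rho_*a_v$ is the class of $\pi$
in $H^1(K_v,\alpha_p)=K_v/K_v^p$, which is nonzero. Hence $[P/p]_*a_v\neq0$ in
$H^1(K_v,E[p])$. This group injects into $H^1(K_v,H)$, because $H/E[p]$ is
infinitesimal. Thus $(P/p)a_v\neq0$.

By local duality for finite group schemes \cite[Chapter III, Theorem 6.10]{Milne},
the pairing $\langle\ ,\ \rangle$ on $H^1(K_v,H)$ is nondegenerate. So some
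$b_v\in H^1(K_v,H)$ satisfies $(P/p)\langle a_v,b_v\rangle\neq0$, and (B) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Prime power period}
Suppose that $P$ is a power of a prime $\lambda$, which may be equal to $p$. Write
$I=P\ell$ and $P=\ell m$. By Propositions \ref{tame}, \ref{ordinary} and
\ref{supersingular}, there is a good pair $(\fa,\fb)$ of level $P$. Let $(W,o)$ and
$(W',o')$ be the bases of the two families. On $Z=W\times W'$ consider the class
\[
 \boldsymbol\xi=\fa+m\fb\in H^1(Z,E[P]).
\]
The group $E(K)$ is finitely generated \cite{LangNeron}, so the subgroup
$\mathcal D=\delta(E(K))$ of $H^1(K,E[P])$ is finite.

\begin{lemma}\label{approx}
Let $\mathcal S\subset H^1(K,E[P])$ be a finite set containing $\mathcal D$. There is
a point $z\in Z(K)$ such that $\xi=\boldsymbol\xi(z)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
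\item $(P/\lambda)\xi\notin\mathcal S$.
\item If $\ell>1$, then $(\ell/\lambda)\Ob_P(\xi)\neq\langle d,\xi\rangle$ for all
$d\in\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign a place to each $s\in\mathcal S$. If $\ell>1$, assign a further place to each
$d\in\mathcal D$. We take all these places distinct and as in (B). For such a place
$v$, write $a_v=\fa(w_v)$ and $b_v=\fb(w'_v)$.

If $v$ is assigned to $s$, consider
\[
 \Psi_s=\bigl\langle(P/\lambda)\boldsymbol\xi-s,\ b_v\bigr\rangle\in\Br(Z_{K_v}).
\]
We have
\[
 \Psi_s(w_v,o')-\Psi_s(o,o')=(P/\lambda)\langle a_v,b_v\rangle\neq0,
\]
so $\Psi_s$ is nonzero at some point of $Z(K_v)$.

If $v$ is assigned to $d$, consider
\[
 \Phi_d=(\ell/\lambda)\Ob_P(\boldsymbol\xi)-\langle d,\boldsymbol\xi\rangle
 \in\Br(Z_{K_v}).
\]
By Proposition \ref{quad},
\[
 \Phi_d(w_v,w'_v)-\Phi_d(w_v,o')-\Phi_d(o,w'_v)
 =(\ell/\lambda)\langle a_v,mb_v\rangle
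 =(P/\lambda)\langle a_v,b_v\rangle\neq0,
\]
so $\Phi_d$ is nonzero at some point of $Z(K_v)$.

The evaluation of a Brauer class on the points of a variety over a local field is
locally constant \cite[Proposition 8.2.9]{Poonen}. Each of the chosen places thus
gives a nonempty open subset of $Z(K_v)$ on which the corresponding class does not
vanish. Since $Z$ is open in an affine space, weak approximation for distinct
discrete valuations gives a point $z\in Z(K)$ in all these subsets. The conditions
$\Psi_s(z)\neq0$ imply (i), and the conditions $\Phi_d(z)\neq0$ imply (ii).
\end{proof}

\begin{theorem}\label{primepower}
Let $\xi$ be as in Lemma \ref{approx}, and let $[C]$ be its image in $H^1(K,E)$. Then
$C$ has period $P$ and index $P\ell$, and $\Ob_P(\xi)$ has order $\ell$.
\end{theorem}

\begin{proof}
Since $(P/\lambda)\xi\notin\mathcal D$, we have $(P/\lambda)[C]\neq0$. So the period
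is $P$.

Write $\xi=a+mb$, where $a$ and $b$ are values of $\fa$ and $\fb$ over $K$. By (A) and
Proposition \ref{quad},
\[
 \ell\Ob_P(\xi)=\ell\bigl(m\langle a,b\rangle+m^2\Ob_P(b)\bigr)
 =P\langle a,b\rangle+mP\Ob_P(b)=0 .
\]
Hence $I(C)\mid P\ell$ by Proposition \ref{index}(i). This finishes the proof if
$\ell=1$, because the period divides the index.

If $\ell>1$, then Lemma \ref{approx}(ii) and Proposition \ref{index}(ii) show that
$I(C)$ does not divide $P\ell/\lambda$. So $I(C)=P\ell$. The case $d=0$ of Lemma
\ref{approx}(ii) shows that $\Ob_P(\xi)$ has order exactly $\ell$.
\end{proof}

Suppose that classes $[C_1],\dots,[C_k]$ have been obtained in this way. Let
$\mathcal S$ be the inverse image in $H^1(K,E[P])$ of
\[
 \{0,\ (P/\lambda)[C_1],\ \dots,\ (P/\lambda)[C_k]\}.
\]
This set is finite, and the class $[C]$ which it produces differs from every $[C_i]$.
Hence there are infinitely many classes as in Theorem \ref{primepower}.

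\subsection{Arbitrary period}
Write $P=\prod P_i$ and $I=\prod I_i$, where the $P_i>1$ are powers of distinct primes
and $P_i\mid I_i\mid P_i^2$. For each $i$ choose $[C_i]$ and $\xi_i$ as above, with
period $P_i$ and index $I_i$. Put $[C]=\sum[C_i]$. This class has period $P$.

Each $[C_i]$ is a multiple of $[C]$, so there is a morphism $C\to C_i$, and
$I_i\mid I(C)$. In the other direction, $\prod C_i$ has a zero-cycle of degree
$\prod I_i$, which we push forward along the addition map $\prod C_i\to C$. Hence
$I(C)=I$.

Let $\xi\in H^1(K,E[P])$ be the sum of the images of the $\xi_i$. It lifts $[C]$.
These images have coprime orders, so they are pairwise orthogonal. By Lemma
\ref{level}(i),
\[
 \Ob_P(\xi)=\sum_i(P/P_i)\Ob_{P_i}(\xi_i),
\]
which has order $\prod(I_i/P_i)=I/P$. Finally, $[C]$ determines its primary components
$[C_i]$, so we obtain infinitely many classes. Theorem \ref{main} is proved. \qed

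\section{Proofs of Theorems \ref{hilb} and \ref{embed}}

In this section $K$ is Hilbertian of characteristic $p$. In particular it is infinite.

\begin{proposition}\label{special}
Let $M$ be a finite $G_K$-module of order prime to $p$. Let $e\in M$, and let $M_e$
be the $G_K$-submodule generated by $e$. Let $F/K$ be a finite separable extension
such that $G_F$ acts trivially on $M$. There is a $1$-cocycle $\xi:G_K\to M_e$ with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The homomorphism $\xi|_{G_F}$ maps onto $M_e$.
\item In $H^2(K,M\otimes M)$ we have $\xi\cup\xi=0$. Moreover,
$\xi\cup\eta=\eta\cup\xi=0$ for every $\eta\in H^1(K,M)$ which vanishes over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the construction of Section \ref{construction} to $M_e$ and $e$, with
$L\supset F$. We take for $\xi$ a cocycle representing $\fc(t)$ for a suitable
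$t\in W(K)$. For any $t$, the equality $\xi\cup\xi=0$ is Theorem \ref{square}. The
rest of (ii) follows from the projection formula, since $\xi$ is a corestriction from
$L$.

At the generic point of $W_L$, the class \eqref{res} is a homomorphism
$G_{L(t)}\to M_e$. The polynomial $x$ has a simple zero at $\theta$, and its other
conjugates do not vanish there. So the image of an inertia group at $\theta$ is
$\iota(\mu_n)$, which contains $e$. Every separable Hilbert subset of $L$ contains a
separable Hilbert subset of $K$ \cite[Corollary 12.2.3]{FJ}. We can therefore choose
$t\in W(K)$ such that $\xi(G_L)$ equals the image of the generic homomorphism, and in
particular contains $e$. As $\xi$ is a cocycle on $G_K$ and $L/K$ is Galois, the
subgroup $\xi(G_L)$ is stable under $G_K$. Hence $\xi(G_L)=M_e$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
Put $n'=n$ if $n$ is odd and $n'=2n$ if $n$ is even. Let $M=E[n']$, and let $e\in M$
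have order $n'$. We construct classes $\xi_1,\xi_2,\ldots\in H^1(K,M)$ by repeated use
of Proposition \ref{special}. At step $r$ we choose the field $F=F_r$ so that it
trivializes the module $M$, the classes $\xi_1,\dots,\xi_{r-1}$, and the finite group
$\delta(E(K))\subset H^1(K,E[n])$. Then $\langle\xi_i,\xi_j\rangle=0$ for all $i$ and
$j$.

Let $y_i\in H^1(K,E)[n]$ be the image of $[n'/n]_*\xi_i$. Suppose that
$\sum_{i\le r}k_iy_i=0$. Then $\sum_{i\le r}k_i[n'/n]_*\xi_i$ lies in $\delta(E(K))$.
Restricting to $F_r$ and using Proposition \ref{special}(i), we find
$k_r(n'/n)e=0$, so $n\mid k_r$. By induction, the $y_i$ form a basis of a free
$\Z/n\Z$-module $\mathcal Y$.

Let $y\in\mathcal Y$ have period $d$. Then $y\in(n/d)\mathcal Y$. So $y$ lifts to
$[n'/d]_*\xi\in H^1(K,E[d])$ for some linear combination $\xi$ of the $\xi_i$. By Lemma
\ref{level}(ii),
\[
 \Ob_d\bigl([n'/d]_*\xi\bigr)=(n'/d)\Ob_{n'}(\xi).
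\]
We know that $2\Ob_{n'}(\xi)=\langle\xi,\xi\rangle=0$. If $n$ is odd, this forces
$\Ob_{n'}(\xi)=0$. If $n$ is even, then $n'/d$ is even. In both cases the right side
vanishes, and $y$ has index $d$ by Proposition \ref{index}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $N'$ be the commutator subgroup of $N$, which is central. Since $N$ has odd order,
Baer's rule \cite{Baer}
\[
 a+b=ab\,[a,b]^{-1/2}
\]
makes the set $N$ into an abelian group $M$. It is a $G_K$-module through $\Gamma_0$.
The commutator is an equivariant bilinear map $M\times M\to N'$, and
$ab=a+b+\tfrac12[a,b]$.

Let $e_1,\dots,e_r$ generate $M$. Apply Proposition \ref{special} successively to
obtain cocycles $\xi_i:G_K\to M_{e_i}$, choosing at step $i$ a field $F_i\supset L_0$
over which $\xi_1,\dots,\xi_{i-1}$ vanish. By property (i) and induction on $i$, the
homomorphism $(\xi_1,\dots,\xi_i)$ maps $G_{L_0}$ onto
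$M_{e_1}\times\dots\times M_{e_i}$. Hence $\xi=\sum\xi_i$ maps $G_{L_0}$ onto $M$. By
property (ii), $\xi\cup\xi=0$.

Push this equality forward along $\tfrac12[\ ,\ ]:M\otimes M\to N'$. We obtain a
continuous cochain $u:G_K\to N'$ with
\[
 u(\sigma\tau)-u(\sigma)-\sigma u(\tau)=\tfrac12[\xi(\sigma),\sigma\xi(\tau)].
\]
Then $f=\xi+u$ satisfies $f(\sigma\tau)=f(\sigma)\cdot\sigma f(\tau)$ in the group $N$.
Its restriction to $G_{L_0}$ is a homomorphism which maps onto $N/N'$. As $N$ is
nilpotent, it maps onto $N$. Therefore $\sigma\mapsto(f(\sigma),\sigma|_{L_0})$ is a
continuous surjection $G_K\to N\rtimes\Gamma_0$.
\end{proof}

\end{document}
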